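# The Logic of Quantum Coherence Spaces Is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which formulas of MALL (Multiplicative Additive Linear Logic) are valid, in the sense of having a dinatural inhabitant, in the category of quantum coherence spaces of Li and Zamdzhiev. For multiplicative formulas, validity coincides with provability using Mix. In the presence of additives we translate every two-player nonlocal game into a formula. The formula is provable exactly when the game has a perfect classical strategy, and it is valid exactly when the entangled value of the game is 1. Validity is therefore $\Pi^0_2$-hard, and no proof system is sound and complete for the model. The same holds for a variant built from completely positive maps and matrix convex sets.

**Keywords:** Linear Logic, Quantum Theory, Categorical Semantics, Nonlocal Games

## 1 Introduction

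Linear Logic was extracted from a semantics, Girard's coherence spaces [10], and later models have had to face the converse question of whether they validate anything beyond the logic. The standard way to ask it is to interpret a formula at all objects at once and to look for a dinatural family of inhabitants. For the multiplicative fragment there are many models in which all such families come from proofs [1,6,22], and concurrent games achieve this for MALL [2]. When a model validates more, one hopes for a stronger calculus that describes it. For example, the valid wirings of higher-order causal processes [15] are described by an extension of pomset logic [24].

For quantum coherence spaces, the first difficulty was to find the model. The proposals of Girard [11] and Selinger [23] do not treat entanglement correctly. Li and Zamdzhiev [16] recently used operator spaces to build a model $\mathbf Q$ of MALL whose morphisms between polarised objects are exactly the quantum operations. This leaves open what $\mathbf Q$ contains at all other formulas, and which logic it is a model of.

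We show that this logic has no effective description. Our main result assigns a formula $F_G$ to each two-player nonlocal game $G$, such that:

1. $F_G$ is provable in MALL with Mix iff $G$ has a perfect classical strategy;
2. $F_G$ is valid in $\mathbf Q$ iff the entangled value of $G$ is 1.

Thus entanglement makes new propositional formulas valid, even though these formulas mention no quantum types. By a refinement [18] of $\mathrm{MIP}^*=\mathrm{RE}$ [14], neither the valid formulas nor the invalid ones are recursively enumerable. The main obstacle is that a game needs a referee who sees both players, while the tensor product of $\mathbf Q$ does not tolerate a context that learns about both of its sides. Our main technical step is a formula that enforces a joint constraint without leaking information.

In §2 we give background. We begin our contributions in §3, where we show that $\mathbf Q$ is complete for multiplicative formulas. In §4 we prove that its tensor product on types of channels is exactly shared entanglement. In §5 we construct the referee, and in §6 we prove the main theorem. In §7 we obtain the same result for a model in which complete positivity is imposed from the start. The longer proofs are in the appendices.

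## 2 Background on Quantum Coherence Spaces and Nonlocal Games

### 2.1 Operator Spaces

All spaces and algebras are finite-dimensional. A *contraction over* an operator space $X$ is a matrix with entries in $X$ of norm at most 1. We write $\widehat\otimes$ for the operator space projective tensor product, and we use the following standard facts [8].

- **(O1)** Every matrix over $X\widehat\otimes Y$ of norm less than 1 has the form $\alpha(x\otimes y)\beta$, where $\alpha,\beta$ are scalar contractions and $x,y$ are square matrices over $X,Y$ of norm less than 1. Conversely, such a product of contractions is a contraction.
- **(O2)** A matrix over $X\oplus_\infty Y$ is a contraction iff both its components are. The injections into $X\oplus_1Y$ and the evaluation $X\widehat\otimes X^*\to\mathbb C$ are complete contractions.
- **(O3)** A complete contraction from a C\*-algebra to $B(\mathcal H)$ has the form $V^*\pi(\cdot)V'$, with $\pi$ a unital $*$-representation and $V,V'$ contractions [20, Theorem 8.4].

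### 2.2 Quantum Coherence Spaces

For $S\subseteq\mathrm{Ball}(X)$, put $S^\circ=\{f\in\mathrm{Ball}(X^*)\mid f(s)=1\text{ for all }s\in S\}$. An object of $\mathbf Q$ is a pair $(X,S)$ with $S=S^{\circ\circ}$. We call the elements of $S$ its *states*, and we note that they form a closed convex set. Morphisms are the complete contractions that preserve states.

By [16], $\mathbf Q$ is $*$-autonomous and has finite products, with
$$(X,S)^\perp=(X^*,S^\circ),\qquad (X,S)\otimes(Y,R)=(X\widehat\otimes Y,(S\otimes R)^{\circ\circ}),$$
$$(X,S)\mathbin{\&}(Y,R)=(X\oplus_\infty Y,S\times R),\qquad 1=\bot=(\mathbb C,\{1\}).$$
The connectives ⅋ and $\oplus$ are obtained by duality. Since $1=\bot$, the Mix rule is sound. The assignment $H(\mathcal A)=(\mathcal A,\{1\})$ embeds von Neumann algebras and CPU (completely positive unital) maps fully faithfully into $\mathbf Q$.

We say that $T\subseteq S$ *generates* $(X,S)$ if $T^\circ=S^\circ$. A complete contraction that sends a generating set to states is a morphism.

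**Lemma 1.** *If $T_1$ and $T_2$ generate two objects, then $T_1\otimes T_2$ generates their tensor product and $T_1\times T_2$ generates their product.*

*Proof.* Let $S_1,S_2$ be the sets of states. If $f\in(T_1\otimes T_2)^\circ$ and $t_2\in T_2$, then $f(-\otimes t_2)\in T_1^\circ=S_1^\circ$. Repeating this in the other argument gives $f\in(S_1\otimes S_2)^\circ$.

For the product, an empty $T_i$ forces $S_i=\varnothing$, so assume that both are nonempty. Let $(f_1,f_2)\in(T_1\times T_2)^\circ$. As $\|f_1\|+\|f_2\|\le1$, this sum equals 1 and $f_i$ takes the value $\|f_i\|$ on $T_i$. Hence $f_i$ takes the same value on $S_i$. ∎

### 2.3 Valid Formulas

A MALL formula $F$ in $m$ variables determines a functor $F(-,-):(\mathbf Q^m)^{\mathrm{op}}\times\mathbf Q^m\to\mathbf Q$. The first argument interprets the negative literals and the second the positive ones.

**Definition 2.** A *uniform state* of $F$ is a family of states $t_{\vec X}$ of $F(\vec X,\vec X)$ that is dinatural:
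$$F(\vec X,\vec f)\,t_{\vec X}=F(\vec f,\vec Y)\,t_{\vec Y}\qquad\text{for all morphisms }\vec f:\vec X\to\vec Y.$$
The formula $F$ is *valid* if it has a uniform state.

A *slice* of $F$ is obtained by keeping one argument of each additive connective. As a vector space, $F(\vec X,\vec X)$ is the direct sum, over all slices, of the tensor product of the literals in the slice. A *linking* on a slice matches its literals in dual pairs, and it denotes the corresponding tensor product of canonical elements of the spaces $X\otimes X^*$. Linkings are dinatural for all linear maps. A proof in MALL with Mix denotes a sum of linkings, so provable formulas are valid.

We write $\vec1$ for the interpretation of every variable by $1$. Under it, $t_{\vec 1}$ has one scalar coefficient per slice.

**Lemma 3.** *Let $t$ be a uniform state. If a variable occurs exactly once in a slice, and positively, then the coefficient $c$ of $t_{\vec1}$ at that slice is zero.*

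*Proof.* Let $\vec Y$ interpret this variable by $1\oplus1$ and the others by $1$. By dinaturality along the two injections $1\to1\oplus1$, the component of $t_{\vec Y}$ at the slice equals both $(c,0)$ and $(0,c)$. ∎

### 2.4 Nonlocal Games

A *nonlocal game* $G$ consists of finite question sets $\mathsf X,\mathsf Y$, finite answer sets $\mathsf A,\mathsf B$, a distribution $\mu$ on $\mathsf X\times\mathsf Y$, and a set $W$ of *losing tuples* $(x,a,y,b)$. We only list losing tuples with $\mu(x,y)>0$. The *winning probability* of a correlation $q$ is
$$\sum_{(x,a,y,b)\notin W}\mu(x,y)\,q(a,b|x,y).$$

The set $C_q$ consists of the correlations $q(a,b|x,y)=\psi^*(E^x_a\otimes F^y_b)\psi$, where $E^x,F^y$ are POVMs on finite-dimensional spaces and $\psi$ is a unit vector. Its closure is $C_{qa}$. The *entangled value* $\omega_q(G)$ is the supremum of the winning probability over $C_q$. By compactness, $\omega_q(G)=1$ iff some $q\in C_{qa}$ vanishes on $W$. A *perfect classical strategy* is a pair of functions $\mathsf X\to\mathsf A$ and $\mathsf Y\to\mathsf B$ that never produces a losing tuple.

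**Theorem 4 (Mousavi, Nezhadi and Yuen [18, Theorem 1.1]).** *Deciding whether $\omega_q(G)=1$ is $\Pi^0_2$-complete.*

## 3 Completeness for the Multiplicative Fragment

Without additives the model behaves as one would hope. The proof follows the usual pattern of full completeness arguments [1,6,22] and is given in Appendix A.

**Theorem 5.** *Every uniform state of a unit-free multiplicative formula is an affine combination of denotations of proofs in MLL with Mix. In particular, such a formula is valid iff it is provable.*

## 4 The Tensor Product and Shared Entanglement

For nonzero von Neumann algebras $\mathcal A,\mathcal B$, write $[\mathcal B,\mathcal A]$ for the object $H(\mathcal B)\multimap H(\mathcal A)$. Its operator space is $\mathrm{CB}(\mathcal B,\mathcal A)$ and its states are the CPU maps. The vectors of $[\mathcal B_1,\mathcal A_1]\otimes[\mathcal B_2,\mathcal A_2]$ are the linear maps $\mathcal B_1\otimes\mathcal B_2\to\mathcal A_1\otimes\mathcal A_2$. Following [5], such a map is *localisable* if it equals
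$$(\psi^*\otimes1)\,(\Psi_1\otimes\Psi_2)(\cdot)\,(\psi\otimes1)$$
for CPU maps $\Psi_i:\mathcal B_i\to M_n\otimes\mathcal A_i$ and a unit vector $\psi\in\mathbb C^n\otimes\mathbb C^n$. These are the channels that two separated parties can implement with a shared entangled state.

**Theorem 6.** *The states of $[\mathcal B_1,\mathcal A_1]\otimes[\mathcal B_2,\mathcal A_2]$ are exactly the limits of localisable maps. Each of them is an affine combination of products of CPU maps.*

The proof is in Appendix B. The commutative case concerns the object
$$\mathrm{Bell}=\Big(\mathop{\&}_{x\in\mathsf X}\bigoplus_{a\in\mathsf A}1\Big)\otimes\Big(\mathop{\&}_{y\in\mathsf Y}\bigoplus_{b\in\mathsf B}1\Big)\;\cong\;[\mathbb C^{\mathsf A},\mathbb C^{\mathsf X}]\otimes[\mathbb C^{\mathsf B},\mathbb C^{\mathsf Y}].$$

**Corollary 7.** *The set of states of $\mathrm{Bell}$ is $C_{qa}$. Each of its elements is an affine combination of products of stochastic matrices.*

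This does not yet say anything about validity, since $\mathrm{Bell}$ is provable. We still need a formula whose inhabitants are forced to win a given game.

## 5 A Formula for Mutual Exclusion

Suppose that the two sides of a tensor product hold bits $u$ and $v$, and that we want to forbid $u=v=1$. We look for a context $\Gamma$ and formulas $L_u,R_v$ such that $L_u\otimes R_v$ can be obtained from $\Gamma$ only for the three *allowed pairs* $00$, $10$ and $01$. We also require that, on these pairs, each side can obtain its part without knowing the other bit.

**Definition 8.** A family of matrices $z_{uv}$ over $X_u\otimes Y_v$, indexed by the allowed pairs, is *local* if
$$z_{uv}=\alpha(x_u\otimes y_v)\beta$$
for contractions $x_0,x_1,y_0,y_1$ over $X_0,X_1,Y_0,Y_1$ and scalar contractions $\alpha,\beta$.

A single formula that inspects both bits is of no use here. A matrix over it can attach an arbitrary unitary to each allowed pair, and the family $(1,U,V)$ is not local when $U$ and $V$ do not commute. We therefore spread the check along a chain of formulas, and we hide this chain among nine decoys.

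The variables come in groups that we call *wires*. There are two wires $\{r_J\}$ and $\{r'_J\}$, with $1\le J\le10$. There is also a wire $\{p^j_{i,0},p^j_{i,1}\}$ for each $1\le j\le10$ and $0\le i\le39$. The last subscript of a variable is its *label*.

**Definition 9.** With $s,s'\in\{0,1\}$, $1\le i\le39$, and $\delta$ the Kronecker symbol, put
$$K=\mathop{\&}_J\,(r_J\otimes r'_J),\qquad C^j_i=\mathop{\&}_{s\le s'}\big((p^j_{i-1,s})^\perp\otimes p^j_{i,s'}\big),\qquad \Gamma=K\otimes\bigotimes_{j,i}C^j_i,$$
$$L_u=\bigoplus_J\Big(r_J\otimes\bigotimes_j(p^j_{0,\;u\delta_{jJ}})^\perp\Big),\qquad R_v=\bigoplus_J\Big(r'_J\otimes\bigotimes_jp^j_{39,\;1-v\delta_{jJ}}\Big).$$

Each side places its bit on chain $J$ and places the bit 0 on the other chains. Every slice of $\Gamma\multimap L_u\otimes R_v$ contains exactly one positive and one negative literal from each wire.

**Proposition 10.** *In every slice of $\Gamma\multimap L_1\otimes R_1$, some variable occurs exactly once, and positively.*

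*Proof.* Otherwise the two literals of each wire have the same label. Then $K$, $L_1$ and $R_1$ select the same $J$. Along chain $J$ the labels are nondecreasing, but the first is 1 and the last is 0. ∎

For the allowed pairs we use five labellings of a chain. For $0\le k\le4$, *labelling $k$* gives wire $i$ the label $s_i=1$ if $i\ge10k$, and $s_i=0$ otherwise. With one digit for every ten wires, these are
$$1111,\qquad0111,\qquad0011,\qquad0001,\qquad0000.$$
Let
$$c^j_k:C^j_1\otimes\dots\otimes C^j_{39}\longrightarrow(p^j_{0,s_0})^\perp\otimes p^j_{39,s_{39}}$$
project each $C^j_i$ to its component $(s_{i-1},s_i)$ and then evaluate the 38 inner dual pairs. The real chain uses labelling $k(u,v)=2-2u+2v$, and a decoy uses the average $\bar c^{\,j}=\frac13(c^j_1+c^j_2+c^j_3)$. Suppressing permutations of tensor factors, we define $\theta_{uv}:\Gamma\to L_u\otimes R_v$ by
$$\theta_{uv}=\frac1{10}\sum_J(\iota_J\otimes\iota_J)\circ\Big(\mathrm{pr}_J\otimes c^J_{k(u,v)}\otimes\bigotimes_{j\ne J}\bar c^{\,j}\Big).$$

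**Proposition 11.** *For every interpretation of the variables and every matrix $\gamma$ over $\Gamma$ of norm less than 1, the family $(\theta_{uv}(\gamma))$ is local.*

The proof is in Appendix C. The idea is as follows. The real chain is local up to an excess of norm, which measures how strongly $\gamma$ reacts to the position where the labels change. The same reaction causes a loss of norm whenever that chain is a decoy. With ten chains the losses pay for the excess exactly.

## 6 Nonlocal Games as Formulas

Let $G$ be a game. For each $w\in W$, take a copy $\Gamma^w,L^w_u,R^w_v$ of Definition 9 in fresh variables. Put $u_w(x,a)=1$ if $w$ begins with $(x,a)$, and $v_w(y,b)=1$ if $w$ ends with $(y,b)$. Otherwise these bits are 0.

**Definition 12.** The formula of $G$ is $F_G=\big(\bigotimes_{w\in W}\Gamma^w\big)\multimap L_G\otimes R_G$, where
$$L_G=\mathop{\&}_x\bigoplus_a\bigotimes_{w\in W}L^w_{u_w(x,a)},\qquad R_G=\mathop{\&}_y\bigoplus_b\bigotimes_{w\in W}R^w_{v_w(y,b)}.$$

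It is computable in polynomial time from the table of $G$.

**Theorem 13.** *For every nonlocal game $G$:*

1. *$F_G$ is valid in $\mathbf Q$ iff $\omega_q(G)=1$;*
2. *$F_G$ is provable in MALL with Mix iff $G$ has a perfect classical strategy.*

The theorem is proved in Appendix D, and Table 1 summarises the translation.

| Game $G$ | Formula $F_G$ |
|---|---|
| Question | $\&$ |
| Answer | $\oplus$ |
| Separation of the players | $\otimes$ |
| Losing tuple | a copy of $\Gamma$ |
| Perfect classical strategy | proof |
| Perfect correlation in $C_{qa}$ | uniform state |

*Table 1. Nonlocal games and MALL.*

Combining Theorems 4 and 13 gives the result in the title.

**Corollary 14.** *Validity of MALL formulas in $\mathbf Q$ is $\Pi^0_2$-hard. In particular, there is no sound and complete proof system for it whose proofs can be checked by an algorithm, and there is no such system for invalidity either.*

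**Example 15.** The magic square game has a perfect entangled strategy but no perfect classical one [7]. Its formula is valid and unprovable. The formula of the CHSH game is not valid, although that game has a perfect non-signalling strategy.

**Remark 16.** The result is robust under changes to Definition 2. The uniform state that we construct is a combination of linkings with nonnegative coefficients. In the other direction we only use dinaturality along the injections $1\to1\oplus1$. So Corollary 14 still holds if we admit only nonnegative combinations of linkings, or if the variables range only over von Neumann coalgebras.

## 7 Completely Positive Coherence Spaces

At higher types $\mathbf Q$ does not impose complete positivity, and one may suspect that this causes the undecidability. Li and Zamdzhiev [16] suggest matrix convexity as a way to accommodate trace-non-increasing maps, and Tsukada and Asada [25] obtain a model with such maps from presheaves. We consider a direct finite-dimensional construction in this spirit.

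Let $V$ be a C\*-algebra. A matrix over $V^*$ is positive if it is completely positive as a map $V\to M_m$. For a set $T$ of positive matrices over $V$, of arbitrary sizes, put
$$T^\bullet=\{f\text{ a positive matrix over }V^*\mid(\mathrm{id}\otimes f)(x)\le1\text{ for all }x\in T\}.$$
Let $\mathbf C$ be the category of pairs $(V,\mathcal P)$ with $\mathcal P=\mathcal P^{\bullet\bullet}$, whose morphisms are the completely positive maps that preserve these sets. Between the objects $(M_n,\{\mathrm{tr}\}^\bullet)$, they are the completely positive trace-non-increasing maps. We define $\mathbf Q^{\mathrm{cp}}$ from $\mathbf C$ as in §2.2, with the $1\times1$ matrices in $\mathcal P$ and $\mathcal P^\bullet$ replacing the two unit balls.

**Theorem 17.** *The category $\mathbf Q^{\mathrm{cp}}$ is a model of MALL with Mix, in which $F_G$ is valid iff $\omega_q(G)=1$. Hence validity in $\mathbf Q^{\mathrm{cp}}$ is $\Pi^0_2$-hard.*

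The proof is in Appendix E.

## 8 Discussion and Future Work

We showed that quantum coherence spaces are complete for multiplicative formulas, and that with additives their logic cannot be axiomatised. The cause is the feature they were designed to have, namely a tensor product that accounts for entanglement. In the causal categories of [15,24] the tensor product of channel types contains all non-signalling channels, and the valid multiplicative wirings have a decidable description.

It is well known that the entangled value of a game is an operator space tensor norm. See [19] for classical games and [4] for quantum ones. Theorem 6 is a dual and normalised form of that fact, and its affine part goes back to Gutoski [12]. The new step is from norms of given tensors to validity of formulas, which contain no numerical data. The construction in §5 borrows three familiar devices: unary clocks and light cones from the study of quantum circuits, and decoys from cryptography. The closest result in spirit that we know is Loader's theorem on finitary PCF [17], which concerns observational equivalence.

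Several questions remain. We give only a lower bound on the complexity of validity. As Definition 2 quantifies over all operator spaces, we do not even know that validity is arithmetical. Our encoding needs additives, so it does not settle the logic of the multiplicatives together with the Haagerup tensor, which extends BV [3]. Finally, we do not claim that the uniform state of $F_G$ can be implemented physically. It would be interesting to know what operational meaning it has.

## A Proofs for the Multiplicative Fragment

*Proof of Theorem 5.* Let $t$ be a uniform state of $F$. Note that $t_{\vec1}=1$.

**Reduction to linkings.** Each pair $(X,\varnothing)$ is an object, and every linear map out of it becomes a morphism after scaling by a small $\varepsilon>0$. Apply dinaturality to the maps $\varepsilon_i\,\mathrm{id}:(\mathbb C,\varnothing)\to1$. Since $t_{\vec1}\neq0$, each variable has equally many positive and negative occurrences. Scaling factors therefore cancel from the dinaturality equation. It follows that $t$ does not depend on the sets of states and is dinatural for all linear maps.

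By the first fundamental theorem of invariant theory for general linear groups, $t$ is a linear combination $\sum_\lambda c_\lambda\lambda$ of linkings, with unique coefficients in large dimensions. Dinaturality along injective maps shows that the same coefficients work for all spaces. At $\vec1$ we get $\sum_\lambda c_\lambda=1$.

**Isolating a linking.** Suppose that $c_\lambda\ne0$, and choose an operator space $Z_l$ for each link $l$ of $\lambda$. Interpret each variable by the $\oplus_\infty$-sum of the spaces of its links. At the positive end of $l$ apply the projection to $Z_l$, and at the negative end apply the dual of the injection of $Z_l$. The resulting complete contraction kills every other linking. So $\lambda$, with each link $l$ interpreted by $Z_l$, has norm at most $1/|c_\lambda|$.

**Correctness.** Form the graph on the literal occurrences whose blue edges are the links, and whose red edges join occurrences that first meet at a $\otimes$. By Retoré's criterion [21], $\lambda$ comes from a proof with Mix iff every alternating elementary cycle has a chord.

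Suppose that there is a chordless one, and take $Z_l=\mathbb C$ off the cycle. The formula reduces to a ⅋ of binary tensors, joined cyclically by the links. Fix an operator space $Z$. For $l$ on the cycle, choose $Z_l\in\{Z,Z^*\}$ so that, going round the cycle, every tensor is $Z^*\widehat\otimes Z$. The product of the evaluation functionals has norm at most 1, and its value on $\lambda$ is $\dim Z$. This contradicts the bound above when $\dim Z$ is large. ∎

## B Proofs Related to Shared Entanglement

*Proof of Theorem 6.* Fix faithful states $\tau_i$ on $\mathcal B_i$.

Let $z$ be localisable. Each $\Psi_i$ is a contraction over $\mathrm{CB}(\mathcal B_i,\mathcal A_i)$, so $\|z\|\le1$ by (O1). The matrix entries of $\Psi_i$ are maps that send $1$ to a scalar. Every such map is a linear combination of CPU maps, because $\tau_i(\cdot)1+\varepsilon\Phi$ is CPU for small $\varepsilon$ whenever $\Phi$ preserves adjoints and $\Phi(1)=0$. Thus $z$ is a linear combination of products of CPU maps. Evaluation at $1$ shows that the coefficients sum to 1. So $z$ is a state, and both conclusions pass to limits.

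Conversely, let $z$ be a state. For states $\rho_i$ on $\mathcal A_i$, the functional $\Phi\mapsto\rho_i(\Phi(1))$ lies in the polar of the CPU maps. Hence $(\rho_1\otimes\rho_2)(z(1))=1$ for all $\rho_1,\rho_2$, and so $z(1)=1$.

Let $0<\varepsilon<1$. By (O1), we have $(1-\varepsilon)z=\alpha(\Phi_1\otimes\Phi_2)\beta$, with $\alpha$ a contractive row, $\beta$ a contractive column, and $\Phi_i:\mathcal B_i\to M_n\otimes\mathcal A_i$ complete contractions. Represent $\mathcal A_i$ on $\mathcal H_i$ and write $\Phi_i=V_i^*\pi_i(\cdot)V_i'$ by (O3). Put
$$V=(V_1\otimes V_2)(\alpha^*\otimes1),\qquad V'=(V_1'\otimes V_2')(\beta\otimes1),\qquad\pi=\pi_1\otimes\pi_2.$$
Then $(1-\varepsilon)z=V^*\pi(\cdot)V'$ and $V^*V'=1-\varepsilon$. As $V$ and $V'$ are contractions, this gives $\|V-V'\|^2\le2\varepsilon$ and $V'^*V'\ge(1-\varepsilon)^2$.

Choose CPU projections $\mathbb E_i:B(\mathcal H_i)\to\mathcal A_i$, and let $\Psi_i=(\mathrm{id}\otimes\mathbb E_i)(V_i'^*\pi_i(\cdot)V_i')$. These maps are completely positive and subunital. The map
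$$z'=\beta^*(\Psi_1\otimes\Psi_2)\beta=(\mathbb E_1\otimes\mathbb E_2)(V'^*\pi(\cdot)V')$$
is within $\sqrt{2\varepsilon}$ of $(1-\varepsilon)z$, and $z'(1)\ge(1-\varepsilon)^2$.

Now replace $\beta$ by $\beta/\|\beta\|$ and $\Psi_i$ by $\Psi_i+\tau_i(\cdot)(1-\Psi_i(1))$. The result is localisable. It exceeds $z'$ by a completely positive map of norm $\|1-z'(1)\|\le2\varepsilon$. Letting $\varepsilon\to0$ finishes the proof. ∎

## C Proofs Related to Mutual Exclusion

This appendix proves Proposition 11. Local families have two closure properties.

- **(L1)** They are closed under tensor products, and under applying complete contractions to the spaces $X_u$ and $Y_v$.
- **(L2)** If the families $z^l$ are local, $\sum_l\alpha_l\alpha_l^*\le1$ and $\sum_l\beta_l^*\beta_l\le1$, then $\sum_l\alpha_lz^l\beta_l$ is local.

The first is clear. For the second, take $x_u=\bigoplus_lx^l_u$ and $y_v=\bigoplus_ly_v^l$, and note that each $x^l_u\otimes y^l_v$ is a diagonal block of $x_u\otimes y_v$.

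### C.1 Chains as Circuits

By (O1) and (L2), we may assume that $\gamma=\kappa\otimes\bigotimes_{j,i}h^j_i$, where $\kappa$ and $h_i^j$ are matrices over $K$ and $C^j_i$ of norm less than 1. We fix a chain and drop the index $j$.

By (O1) and (O2), each component $\sigma=(s,s')$ of $h_i$ factors as
$$h_i(\sigma)=\alpha_i(\sigma)\,\big(\xi_i(\sigma)\otimes\eta_i(\sigma)\big)\,\beta_i(\sigma),$$
with contractions $\xi_i(\sigma)$ over $p_{i-1,s}^\perp$ and $\eta_i(\sigma)$ over $p_{i,s'}$. After padding with zeros, all $\xi_i,\eta_i$ have size $d\times d$ and all $\alpha_i,\beta_i$ have size $d^2\times d^2$. If $\sigma$ and $\sigma'$ agree on wire $i$, then evaluating $\eta_i(\sigma)\otimes\xi_{i+1}(\sigma')$ gives a scalar contraction $U_i(\sigma,\sigma')\in M_d\otimes M_d$.

Number 78 copies of $\mathbb C^d$ from 0 to 77 and call them *sites*. The gates $\alpha_i,\beta_i$ act on sites $2i-2$ and $2i-1$, and the gate $U_i$ acts on sites $2i-1$ and $2i$. For $h=h_1\otimes\dots\otimes h_{39}$ we have
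$$c_k(h)=(\alpha_1\otimes\alpha_{39})\,(\xi_1\otimes M_k\otimes\eta_{39})\,(\beta_1\otimes\beta_{39}),\tag{1}$$
$$M_k=\Big(\bigotimes_{i=2}^{38}\alpha_i\Big)\Big(\bigotimes_{i=1}^{38}U_i\Big)\Big(\bigotimes_{i=2}^{38}\beta_i\Big),$$
where every factor is taken at the components selected by labelling $k$. Here $\xi_1$ sits at site 0, $\eta_{39}$ sits at site 77, and $M_k$ acts on sites $1,\dots,76$. The first component is $(u,u)$ and the last is $(1-v,1-v)$, where $u=v=0$ for $k=1,2,3$.

Formula (1) makes sense for arbitrary contractions as gates, and the resulting family $\theta_{uv}$ is an affine function of each individual $\alpha_i(\sigma)$, $\beta_i(\sigma)$ and $U_i(\sigma,\sigma')$. Every square contraction is the mean of two unitaries. By (L2), we may therefore assume that all these gates are unitary, in all ten chains.

**Lemma 18.** *Let $M,M'$ be three-layer unitary circuits of the above shape whose gates differ only inside an interval $I$ of sites. Then $M'M^*$ and $M^*M'$ act only on sites within distance 2 of $I$.*

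*Proof.* The product of the two innermost layers acts only on $I$. In each of the two remaining pairs of layers, the gates that miss the current interval are equal and cancel. The other gates enlarge the interval by at most one site at each end. ∎

### C.2 A Single Chain

**Lemma 19.** *There are local families $z,z'$, a matrix $\bar z$ that is local as a constant family, and scalar matrices $e,e',f,\Delta$, such that*
$$c_{k(u,v)}(h)=\tfrac12(ez_{uv}+e'z'_{uv}),\qquad\bar c(h)=f\bar z,$$
$$\tfrac12(ee^*+e'e'^*)=1+\Delta,\qquad ff^*\le1-\tfrac19\Delta,\qquad0\le\Delta\le8.$$

*Proof.* Labellings $k$ and $k+1$ differ on wires $10k,\dots,10k+9$. So the gates of $M_k$ and $M_{k+1}$ differ only on sites in $[20k-3,20k+20]$. By Lemma 18, the following unitaries act only on the sites shown.

| Unitary | $D=M_1^*M_0$ | $g=M_1M_2^*$ | $g'=M_3M_2^*$ | $D'=M_3^*M_4$ |
|---|---|---|---|---|
| Sites | $[1,22]$ | $[15,42]$ | $[35,62]$ | $[55,76]$ |

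By construction, $M_0=gM_2D$ and $M_4=g'M_2D'$.

Delete from $M_2$ the gates that join sites 48 and 49. By Lemma 18, we get $M_2=(A\otimes B)N$ for unitaries $A$ on $[1,48]$, $B$ on $[49,76]$ and $N$ on $[46,51]$. Cutting between sites 28 and 29 instead gives $M_2=(A'\otimes B')N'$, with $N'$ acting on $[26,31]$. Both $N$ and $N'$ commute with $D$ and $D'$.

Define
$$e=\big(1+2(1-g)(1-g)^*\big)^{1/2},\qquad e'=\big(1+2(1-g')(1-g')^*\big)^{1/2}.$$
Then $e\ge1$ and $e^2=(2g-1)(2g-1)^*$. So $e^{-1}$ and $e^{-1}(2g-1)$ are contractions, and the same holds for $e'$ and $g'$. The following contractions each act on one side of the corresponding cut:
$$A_0=e^{-1}A,\quad A_1=e^{-1}(2g-1)AD,\quad B_0=B,\quad B_1=BD',$$
$$A'_0=A',\quad A'_1=A'D,\quad B'_0=e'^{-1}B',\quad B'_1=e'^{-1}(2g'-1)B'D'.$$
Put $Z_{uv}=(A_u\otimes B_v)N$ and $Z'_{uv}=(A'_u\otimes B'_v)N'$. We compute:

| $uv$ | $00$ | $10$ | $01$ |
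|---|---|---|---|
| $eZ_{uv}$ | $M_2$ | $(2g-1)M_2D$ | $M_2D'$ |
| $e'Z'_{uv}$ | $M_2$ | $M_2D$ | $(2g'-1)M_2D'$ |
| mean | $M_2$ | $M_0$ | $M_4$ |

Hence $M_{k(u,v)}=\frac12(eZ_{uv}+e'Z'_{uv})$. Moreover $\frac13(M_1+M_2+M_3)=f(A\otimes B)N$, where $f=\frac13(1+g+g')$.

The operators $e,e',f,N,N'$ act on $[15,62]$, so they commute with $\alpha_1,\beta_1,\alpha_{39},\beta_{39}$. Substituting $Z_{uv}$ for $M_k$ in (1) gives $z_{uv}=(x_u\otimes y_v)N$, where
$$x_u=\alpha_1(\xi_1\otimes A_u)\beta_1,\qquad y_v=\alpha_{39}(B_v\otimes\eta_{39})\beta_{39}.$$
These are contractions that depend only on $u$ and only on $v$, respectively. So $z$ is local. We obtain $z'$ from $Z'$, and $\bar z$ from $(A\otimes B)N$, in the same way.

Finally, put $\Delta=(1-g)(1-g)^*+(1-g')(1-g')^*$. Then $0\le\Delta\le8$ and $\frac12(e^2+e'^2)=1+\Delta$. Expanding the products gives
$$9(1-ff^*)=\Delta+(g-g')(g-g')^*\ge\Delta.\qquad∎$$

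### C.3 Ten Chains

*Proof of Proposition 11.* Apply Lemma 19 to each chain $j$, and write $e^j_1,e^j_2$ for its matrices $e,e'$. By (O1), each component $\kappa(J)$ is local as a constant family. By (L1), there are local families $z^{J,l}$ over $L_u\otimes R_v$ with
$$\theta_{uv}(\gamma)=\frac1{20}\sum_{J=1}^{10}\sum_{l=1}^2E_{J,l}\,z^{J,l}_{uv},\qquad E_{J,l}=1\otimes e^J_l\otimes\bigotimes_{j\ne J}f^j .$$
We apply (L2) with $\alpha_{J,l}=E_{J,l}/\sqrt{20}$ and $\beta_{J,l}=1/\sqrt{20}$. The condition on the $\beta_{J,l}$ holds.

The operators $d_j=\Delta^j/9$ act on different tensor factors and lie between 0 and 1. Using $1+9d_J=(1-d_J)+10d_J$, we get
$$\frac1{20}\sum_{J,l}E_{J,l}E_{J,l}^*\le\frac1{10}\sum_J(1+9d_J)\prod_{j\ne J}(1-d_j)=\prod_j(1-d_j)+\sum_Jd_J\prod_{j\ne J}(1-d_j).$$
The right-hand side consists of some of the positive terms in the expansion of $\prod_j\big((1-d_j)+d_j\big)=1$. It is therefore at most 1, and (L2) applies. ∎

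## D Proofs Related to Nonlocal Games

This appendix proves Theorem 13. We write $\Gamma_G=\bigotimes_w\Gamma^w$, and we read states of $F_G$ as morphisms $\Gamma_G\to L_G\otimes R_G$.

### D.1 Validity Implies Value One

Let $t$ be a uniform state and interpret every variable by $1$. The all-ones vector $\mathbf 1$ is a state of $\Gamma_G$. Each $L_u^w$ and $R_v^w$ is a coproduct of copies of $1$, and the codiagonals give a morphism $\nabla:L_G\otimes R_G\to\mathrm{Bell}$. By Corollary 7,
$$q=\nabla\,t_{\vec1}\,\mathbf 1\in C_{qa}.\tag{2}$$
The number $q(a,b|x,y)$ is the sum of the coefficients of $t_{\vec1}$ at the slices that select $x,a,y,b$. If $w=(x,a,y,b)\in W$, then every such slice contains a slice of $\Gamma^w\multimap L^w_1\otimes R^w_1$. Its coefficient vanishes by Proposition 10 and Lemma 3. So $q$ vanishes on $W$, and $\omega_q(G)=1$.

### D.2 Value One Implies Validity

Let $q\in C_{qa}$ vanish on $W$. Write $\iota_{xa}$ and $\iota_{yb}$ for the linear inclusions of the summands of $L_G$ and $R_G$. If $(x,a,y,b)\notin W$, then $(u_w(x,a),v_w(y,b))$ is an allowed pair for every $w$. We may therefore define
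$$t=\sum_{(x,a,y,b)\notin W}q(a,b|x,y)\;(\iota_{xa}\otimes\iota_{yb})\circ\bigotimes_{w\in W}\theta^w_{u_w(x,a),\,v_w(y,b)}.\tag{3}$$
This is a fixed nonnegative combination of linkings, so it is dinatural. We show that it is a morphism under every interpretation of the variables.

**Complete contractivity.** By (O1), it suffices to bound $t(\gamma)$ for $\gamma=\bigotimes_w\gamma^w$ with each $\|\gamma^w\|<1$. Proposition 11 provides contractions $x^w_u$ and $y^w_v$ for each $\gamma^w$. Put
$$\xi_{xa}=\bigotimes_wx^w_{u_w(x,a)},\qquad\eta_{yb}=\bigotimes_wy^w_{v_w(y,b)},$$
and for any correlation $q'$ define
$$\Lambda(q')=\sum_{x,a,y,b}q'(a,b|x,y)\;\iota_{xa}\xi_{xa}\otimes\iota_{yb}\eta_{yb}.$$
The sum includes the losing tuples. Since $q$ vanishes on them, $t(\gamma)=\alpha\Lambda(q)\beta$ for scalar contractions $\alpha,\beta$.

Let $q'\in C_q$ be given by $\psi$, $E$ and $F$. For fixed $x$, the matrix $\sum_aE^x_a\otimes\iota_{xa}\xi_{xa}$ is the compression of $\bigoplus_a1\otimes\iota_{xa}\xi_{xa}$ by the isometric column with entries $(E_a^x)^{1/2}\otimes1$. By (O2), it follows that
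$$\hat\xi=\sum_{x,a}E^x_a\otimes\iota_{xa}\xi_{xa}$$
is a contraction over $L_G$. Define $\hat\eta$ over $R_G$ in the same way. Then $\Lambda(q')=(\psi^*\otimes1)(\hat\xi\otimes\hat\eta)(\psi\otimes1)$ is a contraction. By continuity $\Lambda(q)$ is a contraction, and so is $t(\gamma)$.

**Preservation of states.** By Lemma 1, $\Gamma_G$ is generated by the tensors $\gamma=\bigotimes_w\gamma^w$ in which every component of every $K$ and $C^j_i$ is a product of two states. On such a tensor, each inner evaluation pairs a state with an element of its polar and so returns 1. What remains of a chain is a product of two states that depend only on its first and last label, respectively. Hence
$$\theta^w_{uv}(\gamma^w)=\frac1{10}\sum_J\ell^{\,w,J}_u\otimes\rho^{\,w,J}_v$$
for states $\ell^{\,w,J}_u$ of $L^w_u$ and $\rho^{\,w,J}_v$ of $R^w_v$.

It follows that $t(\gamma)$ is an average of tensors of the form
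$$\sum_{x,a,y,b}q(a,b|x,y)\,\iota_{xa}\ell_{xa}\otimes\iota_{yb}\rho_{yb},$$
where $\ell_{xa}$ and $\rho_{yb}$ are states. By Corollary 7, $q$ is an affine combination of products $m\otimes m'$ of stochastic matrices. By convexity, $\sum_{x,a}m(a|x)\,\iota_{xa}\ell_{xa}$ is a state of $L_G$, and likewise for $R_G$. So $t(\gamma)$ is an affine combination of products of states. It also lies in the unit ball, and therefore it is a state. This completes the proof of part 1.

### D.3 Provability

Suppose that $F_G$ has a proof. Banach spaces and contractions also form a model of MALL with Mix, with the same underlying linear maps [16, §2.1]. So the correlation (2) obtained from the proof lies in the unit ball of the Banach projective tensor product of $\ell_\infty^{\mathsf X}(\ell_1^{\mathsf A})$ and $\ell_\infty^{\mathsf Y}(\ell_1^{\mathsf B})$.

This ball is the convex hull of the products $m\otimes m'$ with $\sum_a|m_{xa}|\le1$ for all $x$ and $\sum_b|m'_{yb}|\le1$ for all $y$. On such products, the modulus of the winning probability is at most the best winning probability of a pair of functions. As $q$ wins with probability 1, there is a perfect classical strategy.

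For the converse, we first note that
$$\Gamma\vdash L_0\otimes(R_0\mathbin{\&}R_1)$$
is provable. Select $J=1$ in $K$ and the component $(0,0)$ in each $C^j_1$. The literals $r_1$ and $(p^j_{0,0})^\perp$ prove $L_0$. The remaining hypotheses prove $R_0$ by using labelling 2 on all chains. They prove $R_1$ by using labelling 4 on the first chain instead. In both cases Mix removes the inner dual pairs. Symmetrically, $\Gamma\vdash(L_0\mathbin{\&}L_1)\otimes R_0$ is provable.

Now fix a perfect classical strategy. For each $w\in W$, at least one player has bit 0 for $w$ on every question. Apply to $\Gamma^w$ the sequent that gives this player only the formula with index 0. The resulting hypotheses split into two groups. The first proves $L_G$ and the second proves $R_G$, with each $\oplus$ chosen according to the strategy. ∎

## E Proofs for Completely Positive Coherence Spaces

This appendix proves Theorem 17.

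**The model.** C\*-algebras and completely positive maps form a compact closed category with biproducts. In $\mathbf C$, the unit is $(\mathbb C,\{x\mid0\le x\le1\})$ and the dual of $(V,\mathcal P)$ is $(V^*,\mathcal P^\bullet)$. The tensor product carries the set $(\mathcal P\otimes\mathcal P')^{\bullet\bullet}$, and the product carries the set of pairs of elements of the same size.

A positive matrix $f$ lies in $(T\otimes T')^\bullet$ iff its partial pairing with every $x\in T$ lies in $T'^\bullet$, and symmetrically. Hence
$$(T\otimes T')^\bullet=(T^{\bullet\bullet}\otimes T'^{\bullet\bullet})^\bullet.\tag{4}$$
This gives the associativity and unit laws. It also identifies both the morphisms $X\otimes Y\to Z^\perp$ and the morphisms $X\to(Y\otimes Z)^\perp$ with the $1\times1$ elements of $(\mathcal P_X\otimes\mathcal P_Y\otimes\mathcal P_Z)^\bullet$. So $\mathbf C$ is $*$-autonomous with products and $1=\bot$. The same holds for $\mathbf Q^{\mathrm{cp}}$, by the results of [13] on focused orthogonalities that are used in [16].

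Lemmas 1 and 3 remain true. In the proof of Lemma 1, $\|f\|$ now means the supremum of $f$ on the $1\times1$ elements of $\mathcal P$. Each set $\mathcal P$ is closed under limits, direct sums, compressions, and passing to smaller positive matrices.

**Elements of a tensor product.** Let $\mathcal K$ be the closure of the set of self-adjoint matrices dominated by some $\alpha^*(\xi\otimes\eta)\alpha$, with $\xi\in\mathcal P$, $\eta\in\mathcal P'$ and $\|\alpha\|\le1$. This set is matrix convex and contains 0.

By the Effros–Winkler separation theorem [9], for every self-adjoint $x\notin\mathcal K$ there is an adjoint-preserving matrix-valued map $f$ with $\mathrm{id}\otimes f\le1$ on $\mathcal K$ but not at $x$. Since $\mathcal K$ contains all negative matrices, $f$ is completely positive, and so $f\in(\mathcal P\otimes\mathcal P')^\bullet$. Therefore $(\mathcal P\otimes\mathcal P')^{\bullet\bullet}\subseteq\mathcal K$.

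Together with (4), this shows that a completely positive map out of $\Gamma_G$ preserves the sets $\mathcal P$ as soon as it does so on tensors $\gamma$ in which every component of every $K$ and $C^j_i$ has the form $\alpha^*(\xi\otimes\eta)\alpha$.

**Value one implies validity.** Define $t$ by (3). It is completely positive. For $\gamma$ as above, formula (1) holds with $\alpha_i^*$ and $\alpha_i$ as the outer gates and with $0\le U_i\le1$. Hence $0\le M_k\le1$, and
$$c_k(h)\le\alpha_1^*(\xi_1\otimes1)\alpha_1\otimes1\otimes\alpha_{39}^*(1\otimes\eta_{39})\alpha_{39}.$$
The two outer factors depend only on the first and last label, respectively. Tensoring over the chains and averaging over $J$ gives
$$\theta_{uv}(\gamma^w)\le\alpha^*(x_u\otimes y_v)\alpha,$$
with $x_u\in\mathcal P_{L_u}$, $y_v\in\mathcal P_{R_v}$ and $\|\alpha\|\le1$.

Therefore $t(\gamma)$ is dominated by a compression of $\Lambda(q)$. The argument of §D.2 shows that $\Lambda(q)\in\mathcal P_{L_G\otimes R_G}$, so $t(\gamma)$ belongs to this set too. Preservation of states and dinaturality are proved exactly as in §D.2.

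**Validity implies value one.** As in §D.1, we obtain a state $q$ of $\mathrm{Bell}$ that vanishes on $W$. For fixed $x$ and $y$, summation over $a$ and $b$ lies in the polar of the product states. So $\sum_{a,b}q(a,b|x,y)=1$, and $q$ wins with probability 1.

The set $\mathcal P$ of $\&_x\bigoplus_a1$ consists of the families of positive matrices $E^x_a$ with $\sum_aE^x_a\le1$ for each $x$. Thus, for every $c>\omega_q(G)$, the winning probability divided by $c$ lies in $\mathcal P_{\mathrm{Bell}}^\bullet$. Evaluating it at $q$ gives $c\ge1$, and hence $\omega_q(G)=1$. ∎
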